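\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pd}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Steady horizontal flows]
{A classification of steady horizontal flows of a rotating stratified fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Real analytic steady solutions of the rotating Boussinesq equations with zero vertical velocity are studied at arbitrary Rossby number. It is proved that near a non-degenerate, non-resonant stagnation point such a flow is independent of height, axisymmetric, linear in the horizontal variables, or a member of an explicit family of baroclinic vortices with hypotrochoidal streamlines. The last family shows that Sun's conjecture on vertical alignment fails beyond the known linear counterexamples. On the other hand, the conjecture is proved for bounded flows in a layer and for flows in a vertical cylinder, provided that they have one such stagnation point. A doubly periodic flow with such a point does not depend on the height at all.
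\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How the motion of a rotating fluid can vary along the axis of rotation is one of the oldest questions in geophysical fluid dynamics. Proudman \cite{P} and Taylor \cite{T} found that slow steady motions of a homogeneous fluid do not vary in this direction. In a stratified fluid the speed may change with height. But if the motion is slow, steady and horizontal, then its direction may not, and all horizontal planes carry the same streamline pattern. Both statements are obtained by neglecting the inertia of the fluid.

When inertia is kept, a steady horizontal motion is governed by the inviscid Boussinesq equations with zero vertical velocity,
\begin{equation}\label{eq}
\begin{cases}
(u\cdot\nabla)u+fu^\perp+\nabla p=0,\\
\pd_zp=b,\\
\nabla\cdot u=0,\qquad u\cdot\nabla b=0.
\end{cases}
\end{equation}
Here the velocity $u=(u_1,u_2)$, the pressure $p$ and the buoyancy $b$ depend on $x\in\R^2$ and on the height $z$, the constant $f\ne0$ is the Coriolis parameter, and $u^\perp=(-u_2,u_1)$. The operators $\nabla$, $\Delta$ and $D^2$ act on $x$ only. Solutions of \eqref{eq} are exact three dimensional steady states, also known as pseudo-plane ideal flows. There are five equations for four unknowns: every level carries a steady plane Euler flow, and the levels are coupled by the requirement that $\pd_zp$ be constant on streamlines. A flow is called \emph{baroclinic} if $\nabla b\not\equiv0$, and \emph{aligned}, or equivalent-barotropic, if $\pd_zu$ is parallel to $u$ everywhere.

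The system \eqref{eq} was proposed by Sun \cite{S08} as a model for the final state of decaying rotating stratified turbulence. He showed that aligned baroclinic flows are straight jets or circular vortices, and conjectured that every baroclinic solution is aligned. Counterexamples with velocity linear in $x$ were found in \cite{JL,S17a}. In contrast, the polynomial solutions of higher degree computed in \cite{S16} agree with the conjecture. To our knowledge, it has remained open whether the linear flows are the only exceptions, and whether the conjecture holds under natural global conditions. The available classifications assume either alignment or a special form of the stream function.

The aim of this paper is to answer these questions for analytic flows with a generic stagnation point, with no ansatz and no smallness condition. Writing locally $u=(-\pd_2\psi,\pd_1\psi)$, the first equation in \eqref{eq} becomes
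\begin{equation}\label{bern}
\nabla\Big(p+\frac12|\nabla\psi|^2\Big)=(f+\Delta\psi)\nabla\psi .
\end{equation}
Without the quadratic terms we would have $\nabla b=f\nabla\pd_z\psi$, and $u\cdot\nabla b=0$ would be exactly the condition of alignment. With them, the Taylor coefficients of $\psi$ at a stagnation point solve an infinite overdetermined system of ordinary differential equations in $z$. Our starting point is that this system is invariant under changes of the variable $z$. The vorticity at the stagnation point can therefore be taken as the independent variable, and the coefficients can be continued to values of the vorticity which the flow itself never attains. At certain resonant values some of the equations force a coefficient to blow up, while the others forbid it.

We impose the following condition (H) at one point $P$ of the fluid.

\begin{enumerate}
\item[(H1)] $u(P)=0$ and $\det D^2p(P)\neq0$.
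\end{enumerate}
As recalled in Section 2.1, the stagnation points near $P$ then form a vertical segment. We place it on the axis $x=0$.
\begin{enumerate}
\item[(H2)] There is no positive integer $m$ such that $u=\frac fm\,x^\perp+O(|x|^2)$ along the whole segment.
\end{enumerate}
Note that (H2) is automatic at a saddle, at a center with non-circular streamlines to leading order, and whenever the vorticity varies along the segment. The problem to be solved is the following.

\begin{enumerate}
\item[(MP)] Find all real analytic solutions of \eqref{eq} near a point satisfying (H).
\end{enumerate}

The answer involves a new family of flows. Put $\zeta=(x_1+ix_2)/\sqrt2$. Let $k\ge3$ be an integer, and let $\lambda(z)\in\R\setminus\{0\}$ and $A(z)\in\C$ be analytic functions with
\begin{equation}\label{ode}
\big(f-(k-2)\lambda\big)A'=2(k-1)\lambda'A .
\end{equation}
The corresponding \emph{hypotrochoidal vortex} is defined, in terms of a complex variable $\xi$ with $(k-1)|A||\xi|^{k-2}<1$, by
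\begin{equation}\label{hypo}
\zeta=\xi+A\bar\xi^{\,k-1},\qquad
\psi=\lambda\big(|\xi|^2-(k-1)|A|^2|\xi|^{2k-2}\big).
\end{equation}
Its streamlines are rounded $k$-gons. Our main result reads as follows.

\begin{theorem}[Main Result]\label{main}
Let $f\neq0$, and let $(u,p,b)$ be a real analytic solution of \eqref{eq} near a point $P$ satisfying (H). Then one of the following holds near $P$, where $\psi$ is normalized to vanish on the axis:
\begin{enumerate}
\item[(i)] $u$ does not depend on $z$;
\item[(ii)] $\psi$ depends only on $|x|$ and $z$;
\item[(iii)] $\psi=\frac12\big(h_1(z)x_1^2+h_2(z)x_2^2\big)$ after a fixed rotation of the plane;
\item[(iv)] $\psi$ is given by \eqref{ode}--\eqref{hypo}, with $\lambda$ non-constant and $A\not\equiv0$.
\end{enumerate}
Conversely, every flow in (iv) is a baroclinic solution of \eqref{eq} which is not aligned.
\end{theorem}

Global conditions exclude the last two types. This gives Sun's conjecture, together with a Taylor--Proudman theorem at finite Rossby number.

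\begin{corollary}\label{cor}
Let $f\ne0$, let $I$ be an open interval, and let $(u,p,b)$ be a real analytic solution of \eqref{eq} in $\Omega\times I$ which satisfies (H) at some point.

(1) If $\Omega=\R^2$ and $u=o(|x|)$ at infinity for each $z$, then the flow is independent of $z$ or axisymmetric. If $u$ is doubly periodic in $x$, then it is independent of $z$.

(2) If $\Omega$ is a smooth bounded domain and $u\in C^1(\overline\Omega\times I)$ is tangent to $\pd\Omega$, then the flow is independent of $z$ or axisymmetric.

In all these cases the flow is aligned.
\end{corollary}

\begin{remark}\label{rem}
(1) The vortices in (iv) exist at arbitrarily small Rossby number $|\lambda/f|$. Since a function of $z$ may be added to $b$, they can be made stably stratified on any compact part of their domain.

(2) Rotation is essential. For $f=0$, the periodic flow $\psi=e^z\cos x_1+e^{-z}\cos x_2$ solves \eqref{eq} with $p=-\cos x_1\cos x_2$ and $b=0$.

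(3) No value of $m$ can be dropped from (H2). Let $k=m+2$ and $\lambda=f/m$. Then $\psi=\lambda|\zeta|^2+2\,\mathrm{Re}(e^{iz}\zeta^k)$ solves \eqref{eq} with $p=\lambda(\lambda+f)|\zeta|^2-k^2|\zeta|^{2k-2}$ and $b=0$. It satisfies (H1), and it is of none of the four types. We do not classify the flows with such a resonant core, those having no point with the property (H1), or those which are only $C^\infty$.
\end{remark}

The paper is arranged as follows. In Section 2 we derive the system for the Taylor coefficients and treat stagnation points at which the strain vanishes. Section 3 deals with strained stagnation points and completes the classification. The hypotrochoidal vortices are constructed in Section 4, where Corollary \ref{cor} is also proved.

We close the introduction with some related works. At a fixed height, \eqref{hypo} is one of the plane Ptolemaic flows of Abrashkin and Yakubovich \cite{AY}, seen in the frame in which it is steady. The new point is that these flows can be stacked, by the law \eqref{ode}, into a steady baroclinic flow, and that they are forced by the equations. Other three dimensional extensions of Ptolemaic flows, in general time dependent, are given in \cite{YZ,ST}, and unsteady columnar motions of a rotating stratified fluid are described in \cite{YS}. For rigidity theorems on steady ideal flows under different hypotheses we refer to \cite{HN,CDG}. The overdetermined problem in which $p$ itself, rather than $\pd_zp$, is constant on streamlines is studied in \cite{PS}.

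\section{Flows with a circular core}

\subsection{The system for the Taylor coefficients}

\underline{The axis:} The following argument is due to Sun \cite{S17b}. At a stagnation point, \eqref{bern} gives $D^2p=(f+\mathrm{tr}\,H-H)H$ with $H=D^2\psi$. By (H1), $H$ is invertible, so the stagnation points near $P$ form an analytic curve $x_0(z)$. On this curve $\nabla p=0$, and differentiating $u\cdot\nabla b=0$ in $x$ gives $\nabla b=0$. Hence $D^2p\,x_0'=-\nabla b=0$, and $x_0$ is constant. We take $x_0=0$ and subtract functions of $z$ so that $\psi$, $p$ and $b$ vanish on the axis.

\medskip
\underline{The formal system:} We identify functions with their Taylor series in $\zeta,\bar\zeta$, and write $\pd=\pd_\zeta$ and $\pb=\pd_{\bar\zeta}$, so that $\Delta=2\pd\pb$ and $|\nabla\psi|^2=2\pd\psi\,\pb\psi$. A prime denotes the derivative in the vertical variable, and $\psi_n$ is the homogeneous part of $\psi$ of degree $n$.

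Every series annihilated by $u\cdot\nabla$ is a series in $\psi$. Indeed, in complex linear coordinates in which $\psi_2$ is the product of the two variables, one sees that its lowest homogeneous part is a multiple of a power of $\psi_2$. One subtracts the same multiple of that power of $\psi$ and repeats. Applying this to the vorticity and to $b$, we obtain
\begin{equation}\label{sys}
\pd\pb\psi=F(\psi),\qquad p=f\psi+2\int_0^\psi F-\pd\psi\,\pb\psi,\qquad p'=\sum_{n\ge1}b_n\psi^n,
\end{equation}
where $F(\psi)=\lambda+\sum_{r\ge1}F_r\psi^r$, and $\lambda,F_r,b_n$ are real valued analytic functions of $z$. The form of \eqref{sys} is preserved by a change of the variable $z$, and by multiplying $\psi$ and $f$ by the same constant. By analyticity, it is enough to prove Theorem \ref{main} on some subinterval of heights.

Let $a_m$ be the coefficient of $\zeta^m$ in $\psi$. We call $\lambda,F_r,a_m,\bar a_m$ the \emph{parameters}. By the first two equations in \eqref{sys}, every coefficient of $\psi$ and $p$ is a universal polynomial in the parameters. In these polynomials we regard $a_m$ and $\bar a_m$ as independent variables. Give $a_m$ the \emph{mode} $m$, $\bar a_m$ the mode $-m$, and $\lambda,F_r$ the mode $0$. By rotation invariance, the coefficient of $\zeta^i\bar\zeta^j$ has mode $i-j$. In particular, $\psi$ is radial if all $a_m$ vanish.

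Set $\eta=f+2\lambda$. If all $F_r$ vanish and $h=\sum a_m\zeta^m$, then $\psi=\lambda\zeta\bar\zeta+h+\bar h$ and
\begin{equation}\label{F0}
p=\lambda(\lambda+f)\zeta\bar\zeta+\sum_m(\eta-m\lambda)\big(a_m\zeta^m+\bar a_m\bar\zeta^m\big)-\pd h\,\pb\bar h .
\end{equation}
In general, \eqref{F0} lists the terms of $p$ which contain no $F_r$. The quadratic terms in the last equation of \eqref{sys} thus give
\begin{equation}\label{quad}
fa_2'=b_1a_2,\qquad \eta\lambda'-4(|a_2|^2)'=b_1\lambda .
\end{equation}

In this section we treat the case $a_2\equiv0$, in which $\lambda\ne0$ by (H1). We shall use the following proposition, whose proof is postponed to Section 4.

\begin{prop}\label{exist}
The formulas \eqref{ode}--\eqref{hypo} define an analytic solution of \eqref{eq}. It satisfies $\psi=\lambda(\zeta\bar\zeta-\bar A\zeta^k-A\bar\zeta^k)+O(|\zeta|^{2k-2})$ and
\begin{equation}\label{vort}
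\pd\pb\psi=\lambda\,\frac{1+(k-1)\rho^2}{1-\rho^2},\qquad \rho=(k-1)|A||\xi|^{k-2}.
\end{equation}
It is baroclinic if $\lambda$ is non-constant, and it is not aligned if $A$ is non-constant.
\end{prop}

\subsection{A model computation}

Fix $k\ge2$; the value $k=2$ will be needed in Section 3. We compute the terms of $\psi$ and $p$ which contain only $\lambda$, the $F_r$ and $a=a_k$. They are series in $s=\zeta\bar\zeta$ and $t=\zeta^k$, and for such series
\[
\pd\pb=\pd_s\cD,\qquad \pd\psi\,\pb\psi=\pd_s\psi\,\cD\psi,\qquad \cD=s\pd_s+kt\pd_t .
\]
Put $y=\lambda s+at$. For a given $n\ge2$, put
\[
e_l=\binom nl(\lambda s)^{n-l}(at)^l,\qquad D_l=n+(k-1)l,\qquad \gamma=\frac{F_{n-1}}{n\lambda},
\]
so that $y^n=\sum e_l$ and $\cD e_l=D_le_l$. The term of $\psi$ which is linear in $F_{n-1}$ and contains no other $F_r$ is $\chi=\gamma\sum_{l<n}e_l/D_l$. The corresponding term of $p$ is
\[
\eta\chi+2\lambda\gamma y^n-\lambda\cD\chi-(\lambda s+kat)\pd_s\chi .
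\]
Since $at\,\pd_se_{l-1}=l\lambda e_l$, this equals, up to a multiple of $t^n$,
\begin{equation}\label{pi}
\gamma\sum_{l<n}\pi_le_l,\qquad
\pi_0=\frac\eta n,\qquad
\pi_l=\frac{\eta+kl\lambda}{D_l}-\frac{kl\lambda}{D_{l-1}}\quad(l\ge1).
\end{equation}

When $a_2\equiv0$ and $\lambda$ is used as the vertical variable, \eqref{quad} gives $b_1=\eta/\lambda$. In view of \eqref{F0} we shall then meet the equations
\begin{equation}\label{Em}
\big((\eta-m\lambda)h\big)'=\frac\eta\lambda\,h .
\end{equation}
For $m=2$ the solutions are the multiples of $\lambda e^{2\lambda/f}$. For $m\ge3$ they are the multiples of
\begin{equation}\label{Emsol}
\lambda\big(f-(m-2)\lambda\big)^{-\frac{2(m-1)}{m-2}},
\end{equation}
which is unbounded at $\lambda=f/(m-2)$. If $a$ solves \eqref{Em} with $m=k$, then $a'/a=1/\lambda+\theta$ with $\theta=2(k-1)/(\eta-k\lambda)$. The terms above then contribute to the coefficient of $e_l$ in $p'-b_1\psi$ the quantity
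\[
\cL_l\gamma=(\pi_l\gamma)'+\Big(\frac n\lambda+l\theta\Big)\pi_l\gamma-\frac{\eta\gamma}{\lambda D_l}.
\]
Finally, let $\lambda_*=-f/(k+2)$ be the zero of $\eta+k\lambda$.

\begin{lemma}\label{model}
(1) $\pi_1-\pi_0$ is a non-zero multiple of $\lambda-\lambda_*$. If $n\ge3$, then $\pi_2\ne\pi_0$ at $\lambda_*$.

(2) If $n\ge3$ and $\cL_0\gamma=\cL_1\gamma=\cL_2\gamma$, then $\gamma=0$.

(3) If $n=2$, $\gamma\ne0$ and $\cL_0\gamma=\cL_1\gamma$, then $\gamma$, continued to a neighborhood of $\lambda_*$, is $(\lambda-\lambda_*)^{-\mu}$ times a non-vanishing holomorphic function, where $\mu=\frac{k+1}{k+2}$.

(4) Let $F_1\Psi_2$ be the part of $\psi$ of degree two in $(s,t)$, and let $F_1^2P_3$ be the part of $p$ of degree three which does not contain $F_2$. At $\lambda=\lambda_*$, the coefficients of $e_0$ and $e_1$ (with $n=3$) in $P_3-\frac{\eta}{4\lambda}y\Psi_2$ are different.
\end{lemma}

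\begin{proof}[\bf Proof]
(1) We have $\pi_1-\pi_0=(\eta+k\lambda)(D_1^{-1}-D_0^{-1})$. At $\lambda_*$, we have $\pi_2-\pi_0=k\lambda(D_0^{-1}-2D_1^{-1}+D_2^{-1})\ne0$.

(2) For $l=1,2$, let $R_l=[(\lambda\gamma)'+n\gamma+l\theta\lambda\gamma]/D_{l-1}$. Then
\begin{equation}\label{DL}
D_l\cL_l\gamma=(\eta\gamma)'+\frac{n-1}\lambda\eta\gamma+l\big[\theta\eta\gamma-k(k-1)R_l\big],
\end{equation}
where the last term is absent for $l=0$. Suppose that the three $\cL_l\gamma$ have a common value $c$. Then the left side is affine in $l$, so $R_1=R_2$, and both are equal to $\theta\lambda\gamma/(k-1)$. Comparing the slopes in $l$ gives $c=2\gamma$. If $\gamma\ne0$, the value of $R_1$ and the equation for $l=0$ give respectively
\[
\frac{\gamma'}\gamma=-\frac{n+1}\lambda+\Big(\frac n{k-1}-1\Big)\theta,\qquad
\frac{\gamma'}\gamma=-\frac{n-1}\lambda+\frac{2(n-1)}\eta .
\]
Since $f\neq0$, these rational functions have different residues at $\lambda=0$, a contradiction.

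(3) By \eqref{DL}, the equation is
\[
\big((\eta+k\lambda)\gamma\big)'=\Big[-\frac\eta\lambda-2k+\frac{4\eta-2k(k-1)\lambda}{\eta-k\lambda}\Big]\gamma .
\]
The bracket equals $1$ at $\lambda_*$, and $\eta+k\lambda=(k+2)(\lambda-\lambda_*)$. The claim follows.

(4) By scaling we may take $\lambda=a=1$ and $\eta=-k$. Then $\Psi_2=\frac{s^2}4+\frac{st}{k+1}$, the coefficient of $F_1^2$ in $\psi$ is $\Psi_3=\frac{s^3}{36}+\frac{s^2t}{2(k+1)(k+2)}$, and
\begin{align*}
P_3&=\eta\Psi_3+2y\Psi_2-\cD\Psi_3-(s+kt)\pd_s\Psi_3-\pd_s\Psi_2\,\cD\Psi_2\\
&=\frac{3-k}{36}s^3+\Big(\frac1{2(k+1)}-\frac k{12}\Big)s^2t+O(t^2).
\end{align*}
After adding $\frac k4y\Psi_2$, the coefficient of $e_0=s^3$ exceeds that of $e_1=3s^2t$ by $\frac{(k-1)(k+2)}{24(k+1)}$.
\end{proof}

\subsection{Classification of circular cores}

Assume that $a_2\equiv0$ and that $\psi$ is not radial. Let $k\ge3$ be the least index with $a_k\not\equiv0$, and work on an interval where $a=a_k\ne0$.

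\medskip
\underline{Weights:} We give $\lambda$, $F_r$, $a_m$, $\bar a_m$ the weights
\[
0,\qquad rk,\qquad m-k,\qquad m(k-1)-k
\]
respectively. Differentiation changes neither weight nor mode. The weight of $\bar a$ is $w_0=k(k-2)\ge k$. The system \eqref{sys} is invariant under $\psi\mapsto c^{-k}\psi(c\zeta,c^{k-1}\bar\zeta)$. Hence the coefficient of $\zeta^i\bar\zeta^j$ in $\psi$ or $p$ is homogeneous of weight $i+(k-1)j-k$.

By the \emph{equation at} a monomial we mean the corresponding coefficient of $p'=\sum b_n\psi^n$. The equation at $s^n$ expresses $b_n$ as a polynomial in $1/\lambda$, the parameters and their first derivatives. This polynomial is linear in the derivatives, and it has weight $(n-1)k$ and mode $0$. Thus every equation is homogeneous in weight and mode. From \eqref{F0} we get the following property.

\begin{enumerate}
\item[$(*)$] Apart from the terms $((\eta-m\lambda)a_m)'$ and $b_1a_m$ in the equation at $\zeta^m$, every term in an equation of positive weight contains a factor $F_r$ or $\bar a_j$, possibly differentiated. So does every term of $b_n$ for $n\ge2$.
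\end{enumerate}

Such a factor has weight at least $k$. Therefore the equations of weight $2k$ at $s^3$, $s^2t$ and $st^2$ involve only
\begin{equation}\label{list}
\lambda,\quad F_1,\quad F_2,\quad a_{2k},\quad\text{and}\quad a_m,\ \bar a_m\ \ (k\le m<2k).
\end{equation}
The only products of two of the parameters $F_1,F_2,a_{2k}$ that can occur in them are $F_1^2$ and $F_1a_{2k}$. Because of its mode, the latter occurs only at $st^2$.

\begin{prop}\label{circ1}
If $\lambda$ is non-constant, then $\psi$ is a hypotrochoidal vortex.
\end{prop}

\begin{proof}[\bf Proof]
We use $\lambda$ as the vertical variable. By $(*)$, $a_m$ and $\bar a_m$ solve \eqref{Em} for $k\le m<2k$. For $m=k$ this says that $A=-\bar a/\lambda$ satisfies \eqref{ode}. Let $\psi^*$ be the corresponding hypotrochoidal vortex. We mark its parameters by a star, and write $\delta F_r=F_r-F_r^*$, and so on. By Proposition \ref{exist}, it has the same $\lambda$ and $a$ as $\psi$, and
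\begin{equation}\label{Fstar}
F_r^*=0\quad(1\le r<k-2),\qquad F_{k-2}^*=k(k-1)^2a\bar a\,\lambda^{1-k}.
\end{equation}
Suppose that $\psi\neq\psi^*$, and let
\[
W=\min\Big(\{rk:\ \delta F_r\not\equiv0\}\cup\{m-k+w_0:\ \delta a_m\not\equiv0\}\Big)\ge k .
\]
We reach a contradiction in four steps. Each function that we continue solves a linear differential equation whose coefficients have already been continued. It can thus be continued along any path avoiding finitely many points, and all identities persist.

\underline{Step 1.} The leading equations for the difference.

Put $n=1+W/k$ and $N=W+k-w_0$. Let $\gamma=\delta F_{n-1}/(n\lambda)$ and $h=\delta a_N$. We set $\gamma=0$ if $n$ is not an integer, and $h=0$ if $N\le k$. By the definition of $W$, $\gamma$ and $h$ are not both zero.

Subtract the equations for $\psi^*$ from those for $\psi$, and expand in the differences of the parameters. A non-zero $\delta F_r$ has weight at least $W$. A non-zero $\delta\bar a_m$ has weight $m(k-1)-k>m-k+w_0\ge W$. A non-zero $\delta a_m$ has positive weight, at least $W-w_0$, while the non-zero $F_r^*$ and $\bar a_j^*$ have weight at least $w_0$. Hence the terms described in $(*)$ produce no difference of weight less than $W$. In weight $W$ they produce only multiples of $\delta F_{n-1}$, $\bar ah$ and $F_{k-2}^*h$, with at most one factor differentiated. Likewise $\delta b_j=0$ for $(j-1)k<W$. In particular, $h$ solves \eqref{Em} with $m=N$.

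In weight $W$, the function $h$ enters $p$ through the term
\begin{equation}\label{src}
-kN\bar ah\,\zeta^{N-1}\bar\zeta^{\,k-1}
\end{equation}
of \eqref{F0}, which has mode $N-k$, and through multiples of $F_{k-2}^*h$, which have modes at least $N$. Apart from $\delta b_ny^n$, it enters $\sum b_j\psi^j$ only in modes at least $N$, and without a derivative.

\underline{Step 2.} The case $W=k$.

Here $n=2$, $h=0$ and $\cL_0\gamma=\cL_1\gamma=\delta b_2$. We continue the functions \eqref{list} to a neighborhood of $\lambda_*$, and let $d=|\lambda-\lambda_*|\to0$ along a ray. The functions $a_m,\bar a_m$ with $m<2k$, and hence $F_1^*$, are holomorphic at $\lambda_*$, and $a(\lambda_*)\ne0$. By Lemma \ref{model}(3),
\[
|F_1|\asymp d^{-\mu},\qquad |F_1'|\asymp d^{-\mu-1}.
\]
The equation at $\zeta^{2k}$ is \eqref{Em} with a source of size $O(d^{-\mu-1})$, and $\eta-2k\lambda\neq0$ at $\lambda_*$. So $a_{2k}=O(d^{-\mu})$ and $a_{2k}'=O(d^{-\mu-1})$.

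Now take the equations for $\psi$ itself at $s^3,s^2t,st^2$. With $\tilde\gamma=F_2/(3\lambda)$ and the operators $\cL_l$ for $n=3$, they read
\begin{equation}\label{second}
\cL_l\tilde\gamma+T_l=b_3,\qquad l=0,1,2,
\end{equation}
where $T_l$ does not contain $F_2$, and $T_l=O(d^{-2\mu-1})$. Subtracting the equations $l=2$ and $l=0$, and using Lemma \ref{model}(1) and Gronwall's inequality, we get $\tilde\gamma=O(d^{-2\mu})$ and $\tilde\gamma'=O(d^{-2\mu-1})$. As $\pi_1-\pi_0=O(d)$, it follows that
\[
T_0-T_1=(\cL_1-\cL_0)\tilde\gamma=O(d^{-2\mu}).
\]
On the other hand, $b_2=\frac\eta{4\lambda}F_1'+O(d^{-\mu})$. The terms of $p'-b_2\psi^2$ containing $F_1F_1'$ are therefore $2F_1F_1'(P_3-\frac\eta{4\lambda}y\Psi_2)$. By the remarks following \eqref{list}, all other terms of $T_0$ and $T_1$ are $O(d^{-\mu-1})$. Lemma \ref{model}(4) now gives $|T_0-T_1|\asymp d^{-2\mu-1}$, which is a contradiction.

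\underline{Step 3.} The case where $W>k$, and $h=0$ or $N\notin\{2k,3k\}$.

If $n$ is an integer, then $n\ge3$ and $k$ divides $N$. So $h$ does not appear in the modes $0,k,2k$, and $\cL_l\gamma=\delta b_n$ for $l=0,1,2$. Lemma \ref{model}(2) gives $\gamma=0$ and $\delta b_n=0$. Thus, whether or not $n$ is an integer, we have $h\neq0$, and the equation at the monomial in \eqref{src} is $(\bar ah)'=0$. This contradicts \eqref{Emsol}, since $h$ is unbounded at $\lambda=f/(N-2)$, where $\bar a$ is holomorphic and non-zero.

\underline{Step 4.} The case where $h\ne0$ and $N\in\{2k,3k\}$.

Now $n=k$ or $n=k+1$. The equations at $e_0,e_1,e_2$ have the form
\[
\pi_l\gamma'+S_lh'-\delta b_n=\text{a linear form in }(\gamma,h),\qquad l=0,1,2,
\]
with coefficients holomorphic at the point $\lambda=f/(N-2)$, where $\eta=N\lambda$. It suffices to show that $(\pi_l)$, $(S_l)$ and $(1,1,1)$ are linearly independent there. For then $(\gamma,h)$ solves a linear system which is regular at this point, in contradiction with \eqref{Emsol}.

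If $N=3k$, then $S_0=S_1=0\ne S_2$ by \eqref{src}, and $\pi_1\neq\pi_0$. This proves the independence.

If $N=2k$, then $S_0=0$, and \eqref{src} gives $S_1=-2k\bar a/(a\lambda^{k-1})$. The coefficient of $F_{k-2}^*h\,s^{k-2}\zeta^{2k}$ in $p$ is obtained from the term $l=1$ of \eqref{pi}, with $(k,n,a)$ replaced by $(2k,k-1,h)$. At $\eta=2k\lambda$ it equals
\[
\lambda^{k-2}\Big(\frac{4k}{3k-2}-\frac{2k}{k-1}\Big)=-\frac{2k^2\lambda^{k-2}}{(k-1)(3k-2)} .
\]
Using \eqref{Fstar} and dividing by $\binom k2\lambda^{k-2}a^2$, we find $S_2/S_1=2k/(3k-2)$. At the same point,
\[
(\pi_0,\pi_1,\pi_2)=\lambda\Big(2,\ \frac{k+1}{2k-1},\ \frac{2k^2}{(2k-1)(3k-2)}\Big),\qquad
\frac{\pi_2-\pi_0}{\pi_1-\pi_0}=\frac{2(5k-2)}{3(3k-2)} .
\]
The two ratios agree only for $k=1$. This proves the independence, and the proposition.
\end{proof}

\begin{prop}\label{circ2}
If $\lambda$ is constant and (H2) holds, then $\psi$ does not depend on $z$.
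\end{prop}

\begin{proof}[\bf Proof]
We have $b_1=0$, and (H2) says that $\eta\neq m\lambda$ for all $m\ge3$. The equation at $\zeta^k$ shows that $a$ is constant. Suppose that some parameter is non-constant, and let $W>0$ be the least weight of such a parameter. Every $\bar a_m$ of weight $W$ is constant, since $a_m$ has smaller weight. Moreover $b_j=0$ for $(j-1)k<W$.

Put $n=1+W/k$. By the equation at $\zeta^{k+W}$, the function $a_{k+W}'$ vanishes if $n$ is not an integer, and is a constant multiple of $F_{n-1}'$ otherwise. Hence $n$ is an integer and $\gamma=F_{n-1}/(n\lambda)$ is non-constant. The equations at $e_l$ read $\pi_l\gamma'=b_n$ for $l<n$. By Lemma \ref{model}(1), this forces $\lambda=\lambda_*$ and $n=2$.

In the list \eqref{list} only $F_1,F_2,a_{2k}$ can vary, and $a_{2k}'$ is a constant multiple of $F_1'$. Subtract the equations at $e_0=\lambda^3s^3$ and $e_1=3\lambda^2as^2t$. The terms with $F_2'$ and $b_3$ cancel, and we are left with $(cF_1+\tilde c)F_1'=0$ for two constants $c,\tilde c$. By Lemma \ref{model}(4), $c\neq0$. So $F_1$ is constant, a contradiction.
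\end{proof}

\section{Flows with a strained stagnation point}

In this section $a=a_2\not\equiv0$. By \eqref{quad}, $a$ does not vanish and has constant argument. After a rotation $a$ is real, and
\[
\psi_2=\tfrac12(h_1x_1^2+h_2x_2^2),\qquad h_{1,2}=\lambda\pm2a,\qquad h_1h_2\neq0,\quad h_1\ne h_2 .
\]
We distinguish two cases, according to whether $b_1$ vanishes identically.

\subsection{Strain depending on the height}

\begin{prop}\label{str1}
If $b_1\not\equiv0$, then $\psi=\psi_2$.
\end{prop}

The idea is to return to the model of Section 2.2 by putting $a=0$ in the coefficients of the equations. We first explain why this is allowed. By scaling, let $f=1$. By \eqref{quad}, $a$ is non-constant, and so is $\lambda$, since otherwise $\lambda+8a^2\equiv0$. With $\lambda$ as the vertical variable,
\begin{equation}\label{der}
\frac{a'}a=b_1=\frac\eta{\lambda+8a^2}.
\end{equation}
Let $\nu$ be a square root of $\lambda^2-4a^2=h_1h_2$. From \eqref{der},
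\[
\nu'=\frac\nu{\lambda+8a^2}\neq0,\qquad \Big(\log\frac a{\lambda+\nu}\Big)'=2\nu' .
\]
Thus the algebraically independent functions $\nu$ and $e^{2\nu}$ are algebraic over $K=\C(\lambda,a)$. Consequently $\lambda$ and $a$ are algebraically independent.

Let $\cO\subset K$ be the ring of rational functions with no pole along $a=0$. Putting $a=0$ defines a homomorphism $\cO\to\C(\lambda)$, which we call \emph{reduction}. It commutes with differentiation, because $a'\in a\cO$.

\begin{lemma}\label{spec}
Let $Y=(Y_1,\dots,Y_j)\ne0$ be an analytic solution of
\[
Y_i'=P_i(Y)\quad(1\le i\le j),\qquad Q(Y)=0,
\]
where $P_i,Q$ are polynomials over $\cO$, homogeneous for positive integer degrees $d_i=\deg Y_i$, with $\deg P_i=d_i$. Let $v$ be any valuation of $K(Y)$ extending the order of vanishing at $a=0$. Then the reduced system has a holomorphic solution near some $\lambda_0\in\C$, whose non-zero components at $\lambda_0$ are exactly those for which $v(Y_i)/d_i$ is minimal.
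\end{lemma}

\begin{proof}[\bf Proof]
Let $Q_0=Q,Q_1,\dots$ be the successive derivatives of $Q$ along the system. They are homogeneous polynomials over $\cO$ which vanish at $Y$. Choose a minimizing index $i$, adjoin a root $\varrho$ of $\varrho^{d_i}=Y_i$, and extend $v$. The vector $(Y_l/\varrho^{d_l})_l$ lies in the valuation ring and is a common zero of the $Q_m$. Its residue is a common zero of the reduced $Q_m$ in an extension of $\C(\lambda)$, with the required set of non-zero components. By the Nullstellensatz, there is such a zero which is algebraic over $\C(\lambda)$. Evaluate it at a point $\lambda_0$ outside a countable exceptional set, and solve the reduced differential equations with this initial value. Along the solution, the reduced $Q$ vanishes to infinite order at $\lambda_0$, hence identically.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{str1}]
Suppose that $\psi\ne\psi_2$, and let $N\ge3$ be the least degree with $\psi_N\not\equiv0$. The equations of degree $N$ are linear in $\psi_N$.

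\underline{Step 1.} $N=2n$ is even, $F_{n-1}\not\equiv0$, and $a_N$ is real.

Let $h=a_N$ if $\psi_N$ is harmonic, and $h=\mathrm{Im}\,a_N$ otherwise. In the first case, if $N$ is even, the equation at $s^{N/2}$ gives $b_{N/2}=0$. In both cases, \eqref{F0} and the equations at $\zeta^{N-1}\bar\zeta$ and $\zeta^N$ give
\[
(ah)'=0,\qquad \big((\eta-N\lambda)h\big)'=b_1h .
\]
If $h\neq0$, then $(1+\eta-N\lambda)b_1=2-N$ by \eqref{der}. This is false after reduction, because the left side then has a pole at $\lambda=0$. So $h=0$, which proves the claim.

\underline{Step 2.} $N=4$.

We use the notation of Section 2.2 with $k=2$. A monomial in $a,\bar a$ of mode $2l\geq0$ is $a^l(a\bar a)^j$, and here $\bar a=a$. Hence the coefficients of the equation at $e_l$ lie in $\cO$, and their reduction is obtained by discarding $\bar a$. Also, $a'/a$ and $b_1$ reduce to $1/\lambda+\theta$ and $\eta/\lambda$. So the terms containing $\gamma=F_{n-1}/(n\lambda)$ reduce to $\cL_l\gamma$. The parameter $a_N$ occurs only for $l=n-1$ and $l=n$.

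In each system below, we eliminate $b_n$ by the equation $l=0$. We then solve the equation $l=1$, together with the equation $l=n$ when $a_{2n}$ is an unknown, for the derivatives. This can be done over $\cO$, since the reduced matrix is triangular and $\pi_1-\pi_0$ and $\eta-2n\lambda$ are not identically zero. The system then has the form required in Lemma \ref{spec}.

If $n\ge4$, take $Y=\gamma$ and the equations $l=0,1,2$. The reduced system has no non-zero solution by Lemma \ref{model}(2), which contradicts Lemma \ref{spec}.

If $n=3$, write $a_6=ah$, take $Y=(\gamma,h)$, and add the equation at $\zeta^6$ divided by $a$. Let $\alpha=\lambda e^{2\lambda}$. The reduced system says that $\alpha h$ solves \eqref{Em} with $m=6$, and that
\begin{equation}\label{red6}
\cL_0\gamma=\cL_1\gamma=\cL_2\gamma-\frac{4(\alpha^2h)'}{\lambda\alpha^2}.
\end{equation}
By the first equality $\gamma$ continues holomorphically to $\lambda=1/4$, and by the second so does $h$. Hence $h=0$ by \eqref{Emsol}, and then $\gamma=0$ by Lemma \ref{model}(2). This again contradicts Lemma \ref{spec}.

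\underline{Step 3.} The ratio $R=F_1/a_4$ is algebraic over $K$.

Write $a_4=a^2g$ and $\mathrm{Re}\,a_6=ah$. Since $\psi_3=0$, the equations of degree four and the real parts of those of degree six form a closed system for $Y=(F_1,g,F_2,h)$. It is homogeneous for the degrees $(1,1,2,2)$. As in Step 2, its coefficients lie in $\cO$, and the reduction discards $\bar a$ and $\bar a_4$, except in the last term of \eqref{red6}.

In the reduced system, $F_1/(2\lambda)$ solves the equation of Lemma \ref{model}(3), and $\alpha^2g$ solves \eqref{Em} with $m=4$ and a source linear in $F_1,F_1'$. The function $\alpha h$ solves \eqref{Em} with $m=6$, so it is holomorphic at $\lambda_*=-1/4$. The remaining equations are \eqref{second}, with $\alpha$, $\alpha^2g$ and $0$ in place of $a$, $a_{2k}$ and the $\bar a_m$, and with the last term of \eqref{red6} included in $T_2$. Therefore Step 2 in the proof of Proposition \ref{circ1} applies with $k=2$, and shows that $F_1\equiv0$ for every reduced solution. If in addition $g$ vanishes at the initial point, then $g\equiv0$, and the whole solution vanishes by the case $n=3$ above.

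By Lemma \ref{spec}, we conclude that $v(g)<v(F_1)$ for every admissible valuation $v$. In other words, $a_4\neq0$ and $v(R)>-2$. If $R$ were transcendental over $K$, there would be an admissible valuation with $v(R)=-2$. So $R$ is algebraic, and it has a Puiseux expansion
\[
R=R_0(\lambda)a^e+\text{higher powers of }a,\qquad e>-2,
\]
with an algebraic function $R_0\ne0$. The expansion may be differentiated term by term, since a derivation extends uniquely to an algebraic extension.

\underline{Step 4.} Conclusion.

We return to the equations of degree four, now with the unknowns $F_1$ and $a_4$. Up to higher powers of $a$, the coefficients of $s^2$ and $st$ are $\lambda F_1/4$ and $aF_1/3$ in $\psi$, and $\lambda\eta F_1/4$ and $a[(1+\lambda)F_1/3-8a_4]$ in $p$. In the equation at $\zeta^4$, both $F_1$ and $b_2$ carry a factor $a^2$. Eliminating $b_2$, we obtain
\[
F_1'=M_{11}F_1+M_{12}a_4,\qquad a_4'=a^2M_{21}F_1+M_{22}a_4,\qquad M_{ij}\in\cO .
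\]
The reduction of this system consists of \eqref{Em} with $m=4$, which is solved by $h_0=\lambda(1-2\lambda)^{-3}$, and of
\begin{equation}\label{red4}
(1+4\lambda)F_1'+(2-4\lambda)F_1=-48\Big(a_4'+\frac\eta\lambda a_4\Big).
\end{equation}
The ratio satisfies
\[
R'=M_{12}+(M_{11}-M_{22})R-a^2M_{21}R^2 .
\]
Since $e>-2$, the last term has order greater than $e$. The case $e>0$ is impossible, because the reduction of $M_{12}$ is not zero. If $e<0$, the terms of order $e$ give
\[
\frac{R_0'}{R_0}=\frac{4\lambda-2}{1+4\lambda}-\frac{h_0'}{h_0}-e\,\frac\eta\lambda .
\]
This tends to $1-2e\neq0$ as $\lambda\to\infty$, which is impossible for an algebraic function. Hence $e=0$, and by \eqref{red4} the function $w=R_0h_0$ is an algebraic solution of
\[
(1+4\lambda)w'+(2-4\lambda)w=-\frac{96(1+2\lambda-2\lambda^2)}{(1-2\lambda)^4}.
\]
The average of its conjugates is a rational solution. Such a solution has no pole at $-1/4$, where the local exponent is $-3/4$. Its only pole is at $1/2$, of order three, and it is $O(\lambda^{-3})$ at infinity. So it equals $c(1-2\lambda)^{-3}$. But then the left side is $8c(1+\lambda)^2(1-2\lambda)^{-4}$, which differs from the right side for every $c$. This contradiction proves the proposition.
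\end{proof}

\subsection{Strain independent of the height}

\begin{prop}\label{str2}
If $b_1\equiv0$, then $\psi$ does not depend on $z$.
\end{prop}

In this case \eqref{quad} shows that $a$ and $\lambda$ are constant. Put
\[
X=\tfrac12h_1x_1^2,\qquad Y=\tfrac12h_2x_2^2,\qquad q=X+Y,\qquad \cM\varphi=\nabla q\cdot\nabla\varphi-\eta\varphi .
\]
Differentiating the formula for $p$ in \eqref{sys}, we find a series $G$ such that
\begin{equation}\label{real}
\Delta\psi=2F(\psi),\qquad \nabla\psi\cdot\nabla\psi'-(f+\Delta\psi)\psi'=G(\psi).
\end{equation}

\begin{lemma}\label{ker}
Let $\varphi\ne0$ be a homogeneous polynomial of degree $n\ge3$, such that $\cM\varphi$ and $\Delta\varphi$ are polynomials in $q$. Then $n=4$. Moreover, after scaling $\psi$ and $f$, there is a real $\sigma\ne0$ such that, with $\tau=\sigma^2-1\neq0$,
\[
h_{1,2}=\tfrac12(\sigma\pm1)(\sigma\pm2),\qquad \eta=2\tau,\qquad f=\tau-3,
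\]
and $\varphi$ is a multiple of $\chi=r^2-\tau q^2$, where $r=(\sigma-1)X-(\sigma+1)Y$.
\end{lemma}

\begin{proof}[\bf Proof]
The monomials of degree $n$ are eigenvectors of $\cM$ with distinct eigenvalues. Split $\varphi$ according to parity in $x_1$ and $x_2$. Each part satisfies the hypothesis. A non-zero part annihilated by $\cM$ is a monomial. Its Laplacian is non-zero and has at most two terms, so it is a multiple of a power of $q$ only if the monomial is $x_1^2x_2^2$ and $h_1=h_2$. This is excluded.

Hence $n=2m$, and we may assume that $\cM\varphi=q^m$. Then $\varphi=\sum\binom mjX^jY^{m-j}/d_j$, where $d_j=2jh_1+2(m-j)h_2-\eta\neq0$. The condition on $\Delta\varphi$ says that
\[
\frac{(2j+1)h_1}{d_{j+1}}+\frac{(2m-2j-1)h_2}{d_j}
\]
has the same value for $j=0,\dots,m-1$. If $m\ge3$, this rational function of $j$, of degree at most two, is constant. Its two possible poles are distinct, so both are removable. This means $d_{1/2}=d_{m-1/2}=0$, which is impossible.

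So $m=2$. Scale so that $d_1=6$, and put $h_1-h_2=3\sigma$. Then $d_0=6(1-\sigma)$ and $d_2=6(1+\sigma)$, and the condition becomes $h_1(\sigma-1)(\sigma-2)=h_2(\sigma+1)(\sigma+2)$. This gives the stated values, and $\chi=-12\tau\varphi$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{str2}]
Suppose that $\psi'\not\equiv0$.

\underline{Step 1.} Reduction to a self-similar solution.

By \eqref{real}, the lowest homogeneous part of $\psi'$ satisfies the hypothesis of Lemma \ref{ker}. So $\psi_3$ is constant, and after a change of the vertical variable, $\psi_4'=\chi$.

We claim that $\psi_n$, $F_j$ and the $j$-th coefficient of $G$ are polynomials in $z$ of degrees at most $n/2-1$, $j$ and $j-2$. This follows by induction on $n\ge5$. Indeed, \eqref{real} expresses $\cM\psi_n'$ and $\Delta\psi_n'$, modulo powers of $q$, through lower order terms, as polynomials in $z$ of degree at most $n/2-2$. By Lemma \ref{ker}, these data determine $\psi_n'$ linearly. The new coefficients of $F$ and $G$ are then read off from \eqref{real}.

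The rescaled solutions $L\psi(x/\sqrt L,Lz)$ therefore converge coefficientwise, as $L\to\infty$, to a formal solution
\[
q+z\chi+z^2\varphi+z^3\vartheta+\cdots
\]
of \eqref{real}, where $\varphi$ and $\vartheta$ have degrees six and eight. By Lemma \ref{ker} they are even in $x_1$ and $x_2$, and hence are polynomials in $r$ and $q$. For some constants $\kappa_j,g_j$ we have $\Delta\chi=\kappa_1q$, $\cM\chi=g_2q^2$, and
\begin{equation}\label{six}
\begin{aligned}
\Delta\varphi&=\kappa_1\chi+\kappa_2q^2,\\
2\cM\varphi&=-|\nabla\chi|^2+(\kappa_1+2g_2)q\chi+g_3q^3,
\end{aligned}
\end{equation}
\begin{equation}\label{eight}
\begin{aligned}
\Delta\vartheta&=\kappa_1\varphi+2\kappa_2q\chi+\kappa_3q^3,\\
3\cM\vartheta&=-3\nabla\chi\cdot\nabla\varphi+(\kappa_1+g_2)(\chi^2+2q\varphi)+(\kappa_2+3g_3)q^2\chi+g_4q^4 .
\end{aligned}
\end{equation}

\underline{Step 2.} A compatibility condition.

From the values in Lemma \ref{ker}, we have $\Delta q=\tau+3$, $\Delta r=2\tau$, and
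\[
|\nabla q|^2=(\tau+6)q+3r,\qquad \nabla q\cdot\nabla r=\tau(3q+r),\qquad |\nabla r|^2=\tau(\tau q+r).
\]
It follows that
\begin{align*}
\cM(r^iq^j)&=3j\,r^{i+1}q^{j-1}+\big[\tau(i+j-2)+6j\big]r^iq^j+3\tau i\,r^{i-1}q^{j+1},\\
\Delta(r^iq^j)&=3j(j-1)r^{i+1}q^{j-2}+j\big[\tau(2i+j)+6j-3\big]r^iq^{j-1}\\
&\quad+\tau i(i+6j+1)r^{i-1}q^j+\tau^2i(i-1)r^{i-2}q^{j+1},\\
\nabla\chi\cdot\nabla&=2\tau\big[(r^2-3\tau q^2)\pd_r+(r^2-(\tau+6)q^2)\pd_q\big].
\end{align*}
In particular, $\kappa_1=-2\tau(\tau+9)$ and $g_2=-12\tau$. For a polynomial $\Phi=\sum c_jr^{m-j}q^j$, write $\cM\Phi=\sum V_jr^{m-j}q^j$ and $\Delta\Phi=\sum U_jr^{m-1-j}q^j$. Eliminating $c_2$ and $c_3$ from $V_0,V_1,V_2,U_0,U_1$, and recalling that $f=\tau-3$, we get
\begin{equation}\label{comp}
\begin{aligned}
V_0&=\tau(m-2)c_0+3c_1,\\
U_0-V_1-mV_0&=(m+1)fc_1,\\
3U_1-6V_2-(m\tau-3)V_1&=-f\big[3m\tau c_0+\big(m(m-2)\tau+6\big)c_1\big].
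\end{aligned}
\end{equation}

\underline{Step 3.} Degree six.

Take $\Phi=\varphi$ and $m=3$. From \eqref{six},
\[
(V_0,V_1,V_2)=\big(-2\tau,\ \tau(\tau-21),\ 6\tau^2\big),\qquad (U_0,U_1)=\big(-2\tau(\tau+9),\ 0\big).
\]
Since $\tau f\ne0$, the first two relations in \eqref{comp} give $c_1=-3\tau/4$ and $c_0=1/4$. The third becomes $-3\tau f(\tau-7)=\frac94\tau f(\tau+1)$. Hence $\tau=25/7$ and $f=4/7$. The values of $V_1,V_2$, and then the remaining coefficients in \eqref{six}, give
\[
\varphi=\tfrac14r^3-\tfrac34\tau r^2q-\tfrac{25}{12}\tau rq^2+\tfrac{235}{108}\tau^2q^3,\qquad
\kappa_2=\tfrac{2272}{21}\tau^2,\qquad g_3=\tfrac{1904}{27}\tau^2 .
\]

\underline{Step 4.} Degree eight.

Take $\Phi=\vartheta$ and $m=4$. From \eqref{eight}, with $\tau=25/7$,
\[
(V_0,V_1,V_2)=\big(-\tfrac{179}{21}\tau,\ \tfrac{240}7\tau,\ \tfrac{18446}{189}\tau^2\big),\qquad
(U_0,U_1)=\big(-\tfrac{44}7\tau,\ \tfrac{4940}{21}\tau^2\big).
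\]
The first two relations in \eqref{comp} give $c_1=-\frac{34}{15}\tau$ and $c_0=-\frac{181}{210}$. The two sides of the third are then $\frac{18560}{441}\tau$ and $\frac{37256}{735}\tau$. They are different, and this contradiction completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $a_2\not\equiv0$, then Propositions \ref{str1} and \ref{str2} give (iii) or (i). If all $a_m$ vanish, we have (ii). In the remaining case, Propositions \ref{circ1} and \ref{circ2} give (iv) or (i). In case (iv), $A$ is non-constant by \eqref{ode}, so the converse statement is contained in Proposition \ref{exist}.
\end{proof}

\section{Construction of the hypotrochoidal vortices and global rigidity}

\subsection{Construction of the vortices}

It remains to establish the proposition used in Section 2.

\begin{proof}[\bf Proof of Proposition \ref{exist}]
Put $w=A\bar\xi^{\,k-1}$ and $\epsilon=f-(k-2)\lambda$.

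\underline{Step 1.} The velocity.

The derivative of the map $\xi\mapsto w$ has norm $\rho$. Hence $\xi\mapsto\zeta=\xi+w$ is an analytic diffeomorphism of the disc $\{\rho<1\}$ onto its image. Inverting it gives the stated expansion of $\psi=\lambda(|\xi|^2-(k-1)|w|^2)$. Since $\bar\xi\,dw-(k-1)w\,d\bar\xi=\bar\xi^k\,dA$, we have, with $z$ also allowed to vary,
\begin{equation}\label{diff}
d(\psi/\lambda)=2\,\mathrm{Re}\big[(\bar\xi-(k-1)\bar w)\,d\zeta\big]-2\,\mathrm{Re}\big[\bar\xi^k\,dA\big].
\end{equation}
Thus $\pb\psi=\lambda(\xi-(k-1)w)$. Together with $\pd\xi=1/(1-\rho^2)$ and $\pd w=1-\pd\xi$, this gives \eqref{vort}. The particles obey $\dot\zeta=i\pb\psi$, which is equivalent to $\dot\xi=i\lambda\xi$.

\underline{Step 2.} The pressure and the buoyancy.

The first equation in \eqref{eq} reads $\ddot\zeta+if\dot\zeta+\pb p=0$, and
\begin{align*}
-\ddot\zeta-if\dot\zeta&=\lambda(\lambda+f)\xi+(k-1)\lambda\big((k-1)\lambda-f\big)w\\
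&=(k-1)\lambda^2\zeta+\epsilon\,\pb\psi .
\end{align*}
So it holds with $p=(k-1)\lambda^2|\zeta|^2+\epsilon\psi$. We have $|\zeta|^2=|\xi|^2+|w|^2+2\,\mathrm{Re}(A\bar\xi^k)$. By \eqref{diff}, we also have $\pd_z\psi=\lambda'\psi/\lambda-2\lambda\,\mathrm{Re}(A'\bar\xi^k)$ at fixed $\zeta$. Therefore
\begin{align*}
b=\pd_zp={}&2(k-1)\lambda\lambda'\big(|\xi|^2+|w|^2\big)+\frac{(\epsilon\lambda)'}\lambda\psi\\
&+2\lambda\,\mathrm{Re}\big[\big(2(k-1)\lambda'A-\epsilon A'\big)\bar\xi^k\big].
\end{align*}
The last term vanishes by \eqref{ode}. Hence $b$ depends only on $|\xi|$ and $z$, and $u\cdot\nabla b=0$.

Finally, $b=(f+2\lambda)\lambda'|\xi|^2+O(|\xi|^4)$, so the flow is baroclinic if $\lambda$ is non-constant. Alignment means that $\pd_z\psi$ is constant on streamlines, and by the formula for $\pd_z\psi$ this fails wherever $A'\ne0$.
\end{proof}

\subsection{Flows in a layer and in a cylinder}

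\begin{proof}[\bf Proof of Corollary \ref{cor}]
In the cases (i), (ii) and (iii) of Theorem \ref{main}, the respective identities $\pd_zu=0$, $x\cdot u=0$ and $D^2u=0$ extend to $\Omega\times I$ by analyticity.

(1) The growth condition excludes (iii). In case (iv), fix a height near $P$ with $A\neq0$. By analyticity, \eqref{hypo} holds on the whole bounded region $\{\rho<1\}$. By \eqref{vort}, the vorticity is unbounded there, which is impossible. If $u$ is doubly periodic and $x\cdot u=0$, then $u$ is orthogonal to two independent periods. So $u=0$, contrary to (H1), and only (i) remains.

(2) Fix a height near $P$. Since $u$ is $C^1$ and tangent to $\pd\Omega$, a trajectory which meets $\pd\Omega$ is contained in it. If (iii) holds with $h_1h_2<0$, then $\Omega$ contains unbounded trajectories, which is impossible. In case (iii) with $h_1h_2>0$ and in case (iv), the streamlines around the axis are nested ellipses or hypotrochoids. They cannot all lie in $\Omega$, because $\Omega$ and the vorticity are bounded. The first one that meets $\pd\Omega$ is contained in $\pd\Omega$, and therefore bounds $\Omega$. Thus $\pd\Omega$ is one of these streamlines at every height near $P$.

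In case (iv), the extreme values of $|\zeta|$ on the streamline $|\xi|=c$ are $c\pm|A|c^{k-1}$. So $|A|$ is constant, and \eqref{ode} gives $\lambda'|A|^2=0$, a contradiction. In case (iii), the ratio $h_1/h_2$ is constant. If it equals $1$, the flow is axisymmetric. Otherwise $\lambda$ and $a_2\ne0$ are algebraically dependent, so $b_1\equiv0$ by Section 3.1, and the flow is independent of $z$.
\end{proof}

\end{document}
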